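\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\optoff}{\mathrm{OPT}_{\mathrm{off}}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\Gain}{\mathsf{Gain}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Pois}{Pois}
\allowdisplaybreaks

\title{Nearly Tight Prophet Inequalities for Stationary Bipartite Matching via Waiting-Time Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

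\begin{document}
\maketitle

\begin{abstract}
In stationary bipartite matching, the nodes on both sides of a market arrive in Poisson streams. Offline nodes leave without warning after an exponential time, and online nodes cannot wait. With arbitrary edge weights, the optimal competitive ratio is $1/2$. For the classical objectives of online matching, the number of matches and its vertex-weighted version, the best guarantee has been the $1-1/e$ that already holds for adversarial arrivals.

We nearly determine the optimal ratio for these objectives. We give a polynomial-time algorithm that earns $0.717$ of the \emph{offline} optimum on every graph and for all rates, and we prove that the optimal ratio is strictly below $3/4$. For arbitrary edge weights we prove a nearly tight additive prophet inequality. A policy that knows no arrival rates loses, per offline node, at most $0.283$ times that node's largest reward, and a loss above $1/4$ is unavoidable.

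Our policies give each offline node a price that falls as it waits. Under any such policy the queues are exactly independent and Poisson, conditional on the past matches. This lets us account for their correlation without passing to a dominated Markov chain. We combine this fact with a new upper bound on the offline optimum.
\end{abstract}

\section{Introduction}

The most basic question about an online matching market is how many matches are lost by not knowing the future. For adversarial arrivals, Karp, Vazirani, and Vazirani \cite{KVV90} showed that the optimal competitive ratio is $1-1/e$, and the same holds when offline nodes carry weights \cite{AGKM11}. Stochastic arrivals allow more \cite{FMMM09,MGS12}. When the offline nodes are given upfront and the online nodes are Poisson, D\"utting, Feldman, and Molina \cite{DFM26} recently found the optimal ratio, $1-e^{1-e}$.

In organ allocation or ride-hailing, however, the waiting side is not given upfront. Patients and drivers keep arriving, and they leave at times that the planner cannot foresee. The \emph{stationary} model captures this turnover \cite{CILB20,AS22,KSSW22}. Work on it has concentrated on arbitrary edge weights. Building on \cite{AS22,PW24}, AmaniHamedani, Aouad, Pollner, and Saberi \cite{AAPS24} obtained $1-1/e+\delta$ of the optimal online reward and $1-1/\sqrt e+\delta$ of the optimal offline reward, for a small $\delta>0$. They identified the correlation between queues as the main obstacle to progress. Arnosti, Niazadeh, Nuti, and Simon \cite{ANNS26} then raised the competitive ratio to $1/2$, which is optimal \cite{KSSW22}.

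The instance that forces $1/2$ offers the same offline node two very different rewards. It therefore says nothing about the number of transplants or rides, or about objectives that weight the waiting agents. To our knowledge, the best competitive ratio for these objectives is still $1-1/e$, obtained by running the algorithms of \cite{KVV90,AGKM11} and ignoring the stochastic structure. Against the weaker online benchmark, it is the $1-1/e+\delta$ of \cite{AAPS24}. We show that the optimal competitive ratio lies between $0.717$ and $0.75$.

\paragraph{Problem formulation.}
There are finite sets $I$ and $J$ of offline and online types. Nodes of type $i\in I$ and $j\in J$ arrive in independent Poisson processes of rates $\lambda_i$ and $\gamma_j$. A type-$i$ node is \emph{present} for an independent exponential time of rate $\mu_i>0$, and it is \emph{available} while present and unmatched. We write $\rho_i:=\lambda_i/\mu_i$. An arriving type-$j$ node either leaves or is matched at once to an available node. If that node has type $i$, the reward is $r_{i,j}\ge0$. Let $r_i:=\max_j r_{i,j}$, which we may assume is positive. An instance is \emph{vertex-weighted} if $r_{i,j}\in\{0,r_i\}$ for all $i,j$, and \emph{unweighted} if in addition every $r_i=1$.

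The market starts empty. Let $\ALG[0,T]$ be the reward of an online policy up to time $T$. Let $\OPT[0,T]$ be the weight of the best matching of the nodes arriving in $[0,T]$, chosen with knowledge of all arrival and departure times. We compare
\[
\Gain(\ALG):=\liminf_{T\to\infty}\frac{\E[\ALG[0,T]]}{T}
\qquad\text{with}\qquad
\optoff:=\lim_{T\to\infty}\frac{\E[\OPT[0,T]]}{T}.
\]
By superadditivity, the second limit exists and equals the supremum over $T$.

\subsection{Our Results}

Our guarantees involve the constant
\[
\kappa:=1-e^{\pi}\erfc(\sqrt\pi)=0.7179\ldots,\qquad\text{where }\erfc(x):=\tfrac{2}{\sqrt\pi}\textstyle\int_x^\infty e^{-t^2}dt .
\]

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an online algorithm, running in time polynomial in the input size and $1/\eps$, with $\Gain(\ALG)\ge(\kappa-\eps)\cdot\optoff$ on every vertex-weighted instance.
\end{theorem}

Theorem~\ref{thm:main} also gives a $0.717$-approximation of the optimal online policy on these instances. Estimating the value of that policy within some constant factor is NP-hard, already in the unweighted case \cite{YV26}.

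With arbitrary edge weights no ratio above $1/2$ is possible, but the result survives in additive form. Hill and Kertz \cite{HK81} showed that a gambler who selects one of several independent $[0,1]$-valued rewards loses at most $1/4$ against a prophet. We show that an entire market loses little more than this per offline node.

\begin{theorem}\label{thm:additive}
There is an online algorithm, which uses none of the arrival rates $\lambda_i,\gamma_j$, such that on every instance
\[
\Gain(\ALG)\ \ge\ \optoff-(1-\kappa)\sum_{i\in I}\lambda_i r_i .
\]
\end{theorem}

Both constants are within $0.033$ of the best possible.

\begin{theorem}\label{thm:hard}
There are a constant $\delta>0$ and an unweighted instance on which every online policy satisfies both $\Gain(\ALG)\le(\frac34-\delta)\cdot\optoff$ and $\Gain(\ALG)\le\optoff-(\frac14+\delta)\sum_i\lambda_i$.
\end{theorem}

The constant $\delta$ is tiny, but its presence is informative. As we explain next, $3/4$ is the value predicted by treating the queues as independent, so their correlation changes the answer. We do not determine the exact optimal constants.

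\subsection{Our Techniques}

\paragraph{A mean-field bound on the offline optimum.}
The relaxation of \cite{AAPS24} limits how often an online node finds a neighbor present. We also use the fact that an offline node with a short stay sees few online nodes. Suppose that the offline optimum matches every offline node, and normalize the total offline arrival rate to $1$. Keep each present node independently with probability $w$. Our bound says that online nodes with a kept neighbor still arrive at rate at least $2\sqrt w-w$.

This suggests the ratio $3/4$. If a greedy policy left each present node available independently with probability $u$, its match rate would be $1-u\ge2\sqrt u-u$, forcing $u\le1/4$. Theorem~\ref{thm:hard} shows that this heuristic cannot be made into a proof.

\paragraph{Waiting-time prices.}
Each offline node carries a price that decreases with its waiting time, and each online node takes the neighbor that maximizes reward minus price. This resembles the waiting-time points used in kidney allocation \cite{BFT13}. Since patience is memoryless, a node's waiting time says nothing about its own departure. It does say that the node's competitors have been plentiful, or its customers scarce.

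\paragraph{Key technical component.}
The analyses in \cite{AS22,AAPS24} compare the true queues with smaller ones that are easier to study. We describe the true queues. Conditional on the past matches, the available nodes of each type form an independent Poisson process, cut off at a known waiting time. All of the correlation is carried by these cutoffs. They behave like the levels of a divisible good that online nodes drain and offline arrivals refill. A potential function then reduces the analysis to a single integral equation for the price curve, and its solution gives $\kappa$.

\subsection{Further related work}

\paragraph{Online stochastic matching.}
The closest work on the offline benchmark is \cite{DFM26}, which proves an exact duality between Poisson matching and scheduling with exponential job sizes. Our Lemma~\ref{lem:static} can be deduced from that duality, and it extends to arbitrary instances a bound given for random graphs by the formula of \cite{BLS13}. We prove it directly, by interpolation in the spirit of \cite{BGT13}. The policy of \cite{DFM26} uses the fact that all offline nodes share one time horizon, and ours is unrelated to it. Feldman and Molina \cite{FM26} give nearly tight bounds for the edge-weighted finite-horizon problem. Prices that depend on how much supply remains go back to \cite{MSVV07}, and our hard instance starts from the mix of low-degree and complete online types used in \cite{MGS12}.

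\paragraph{Queueing and stationary matching.}
For a single server without abandonment, Stanford, Taylor, and Ziedins \cite{STZ14} analyze priorities that accumulate with waiting time. They show that the waiting customers are conditionally Poisson given a ``maximum priority process.'' Our Lemma~\ref{lem:poisson} carries this idea to matching networks with abandonment. Approximation schemes for the optimal online policy are known for a constant number of offline types with a common abandonment rate \cite{AAS25}.

\section{Waiting-Time Prices and a Mean-Field Bound}\label{sec:algo}

\subsection{A Mean-Field Bound on the Offline Optimum}

A \emph{profile} is a family $W=(W_i)_{i\in I}$ of nondecreasing, right-continuous functions $W_i:(-\infty,r_i]\to[0,1]$ that vanish on negative numbers. We think of $W_i(t)$ as the fraction of present type-$i$ nodes offered at price at most $t$. If these nodes form independent Poisson processes, the expected utility of a type-$j$ node is
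\begin{equation}\label{eq:U}
U_j(W):=\int_0^\infty\Big(1-\exp\Big(-\sum_{i\in I}\rho_iW_i(r_{i,j}-z)\Big)\Big)\,dz .
\end{equation}

\begin{prop}\label{prop:offline}
For every instance and every profile $W$,
\[
\optoff\ \le\ \sum_{j\in J}\gamma_jU_j(W)+\sum_{i\in I}\lambda_i\int_0^{r_i}\Big(1-\sqrt{W_i(t)}\Big)^2dt .
\]
\end{prop}

We first treat a fixed set of offline nodes. For $x\in[0,1]$ let
\[
\psi(x):=1-x+x\ln x=\sup_{y\ge0}\,(1-e^{-y}-xy).
\]

\begin{lemma}\label{lem:static}
Let $A$ be a finite set of offline nodes. For each of finitely many classes $k$, let there be an independent $\Pois(g_k)$ number of online nodes, with rewards $r_{a,k}\in[0,R_a]$ for $a\in A$. Let $M$ be the maximum weight of a matching. For any independent random prices $p_a\in[0,R_a]$, with distribution functions $\phi_a$,
\[
\E[M]\ \le\ \sum_kg_k\,\E\Big[\max_{a\in A}(r_{a,k}-p_a)^+\Big]+\sum_{a\in A}\int_0^{R_a}\psi(\phi_a(t))\,dt .
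\]
\end{lemma}

\begin{proof}
We may assume that all rewards, prices and $R_a$ are integers and that $\phi_a(0)>0$. For the general case, round them up to multiples of $\xi$, reset each price to $0$ independently with probability $\xi$, rescale, and let $\xi\to0$.

We gradually replace the online nodes by nodes that have a single neighbor. For $s\in[0,1]$, give class $k$ the mean $sg_k$. For $a\in A$ and $t\in\{1,\dots,R_a\}$, add a class of mean $y_{a,t}$ with reward $t$ for $a$ and $0$ for all other nodes. Let $F(s,y)$ be the expected maximum weight, and define
\[
\Psi(s):=\max_{y\ge0}\Big\{F(s,y)-\sum_{a,t}y_{a,t}\,\E[(t-p_a)^+]\Big\}.
\]
The maximum is attained, since $F$ is bounded and continuous and each $\E[(t-p_a)^+]$ is positive. Clearly $\E[M]=F(1,0)\le\Psi(1)$. Writing $Y_{a,t}:=\sum_{t'>t}y_{a,t'}$, we have
\[
\Psi(0)=\max_{y\ge0}\sum_a\sum_{t=0}^{R_a-1}\big(1-e^{-Y_{a,t}}-\phi_a(t)Y_{a,t}\big)\le\sum_a\int_0^{R_a}\psi(\phi_a(t))\,dt .
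\]
It remains to bound the derivative of $\Psi$.

Let $P_a\in\{0,\dots,R_a\}$ be the decrease in the maximum weight when $a$ is deleted. A new online node with rewards $(x_a)_a$ raises the maximum weight by $\max_a(x_a-P_a)^+$. By Fact~\ref{fact:derivative},
\[
\frac{\partial F}{\partial s}=\sum_kg_k\,\E\Big[\max_a(r_{a,k}-P_a)^+\Big],\qquad
\frac{\partial F}{\partial y_{a,t}}=\E[(t-P_a)^+].
\]
In particular $\Psi$ is Lipschitz. Fix $s\in(0,1)$ at which $\Psi$ is differentiable, and a maximizer $y$. Then $\Psi'(s)=\partial F/\partial s$ at $(s,y)$, and the optimality of $y$ gives
\begin{equation}\label{eq:foc}
\E[(t-P_a)^+]\le\E[(t-p_a)^+]\qquad\text{for all $a$ and all integers }t\le R_a .
\end{equation}

Adding an online node $b$ cannot decrease $P_a$ \cite{Sha62}. To see this, take a matching $M_1$ that avoids $b$ and a matching $M_2$ that avoids $a$. In their union, the component of $b$ is a path that reaches offline nodes through edges of $M_2$, so it misses $a$. Exchanging $M_1$ and $M_2$ on this path gives two matchings of the same total weight, one of which avoids both $a$ and $b$. Taking $M_1$ and $M_2$ optimal proves the monotonicity.

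Harris's inequality (Fact~\ref{fact:harris}) now gives, for $z\ge0$,
\[
\Pr[P_a\ge r_{a,k}-z\text{ for all }a]\ge\prod_a\Pr[P_a\ge r_{a,k}-z].
\]
So $\E[\max_a(r_{a,k}-P_a)^+]$ does not decrease if we make the $P_a$ independent. Next replace them by the $p_a$, one at a time. With the other coordinates fixed, the maximum equals $z+(r_{a,k}-z-P_a)^+$ for an integer $z\ge0$, so by \eqref{eq:foc} no replacement decreases the expectation. Hence $\Psi'(s)\le\sum_kg_k\E[\max_a(r_{a,k}-p_a)^+]$, and integrating over $s$ completes the proof.
\end{proof}

To use the lemma, we give low prices mainly to the nodes that stay briefly.

\begin{proof}[Proof of Proposition~\ref{prop:offline}]
Fix $T$ and condition on the offline nodes arriving in $[0,T]$ and their departure times. An online node's rewards are determined by its type and the set of present nodes, so Lemma~\ref{lem:static} applies.

Write the stay of a type-$i$ node $a$ as $\ell_a/\mu_i$, so that $\ell_a\sim\mathrm{Exp}(1)$. Let $R_a=r_i$ and $y_i(t):=W_i(t)^{-1/2}-1\in[0,\infty]$. Choose
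\[
\phi_a(t):=e^{-y_i(t)\ell_a}\qquad\text{for }0\le t<r_i,
\]
and put the remaining probability on the price $r_i$. We now average over the offline nodes. With $y=y_i(t)$,
\[
\E[\psi(e^{-y\ell_a})]=1-\frac1{1+y}-\frac y{(1+y)^2}=\Big(1-\sqrt{W_i(t)}\Big)^2 .
\]
Since $\lambda_iT$ nodes of type $i$ arrive in expectation, this gives $T$ times the second term.

At any fixed time, the numbers of present nodes of each type with price at most $t<r_i$ are independent and Poisson. For type $i$ the mean is at most $\rho_i\E[\ell_ae^{-y\ell_a}]=\rho_i/(1+y)^2=\rho_iW_i(t)$. A type-$j$ node thus has expected utility at most $U_j(W)$, which gives $T$ times the first term.
\end{proof}

\subsection{Algorithm with Waiting-Time Prices}

A type-$i$ node that has waited for time $\tau$ has \emph{seniority} $v=1-e^{-\mu_i\tau}\in[0,1)$. Our algorithm is specified by continuous, strictly decreasing price curves $p_i:[0,1]\to[0,r_i]$, which we choose in Section~\ref{sec:ratio}.

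\begin{algorithm}[H]
\caption{Waiting-Time Prices}\label{alg:prices}
\begin{algorithmic}[1]
\For{each arriving online node, of type $j$}
\State Give each available node, of type $i$ and seniority $v$, the utility $r_{i,j}-p_i(v)$
\State If some utility is positive, match to the node of largest utility
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Analysis via Conditionally Independent Queues}

When an online node obtains utility $Z$, we learn that no available node offered more. The following process records this information. We write $|\cdot|$ for the length of an interval.

\begin{definition}
The \emph{frontier} $u(t)\in[0,1)^I$ starts at $0$ and follows $u_i'=\mu_i(1-u_i)$ between online arrivals. Suppose that a type-$j$ node arrives and obtains utility $Z$, with $Z=0$ if it is not matched. Then each $u_i$ drops to
\[
\big|\{v\in[0,u_i):\ r_{i,j}-p_i(v)\le Z\}\big| .
\]
\end{definition}

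The set in the display is an initial segment of $[0,u_i)$, because $p_i$ is decreasing. Let the \emph{match history} consist of the times and types of the online arrivals so far, together with the types and seniorities of the nodes matched to them. It determines the frontier.

\begin{lemma}\label{lem:poisson}
Just before each online arrival, and conditional on its time, its type and the match history, the seniorities of the available nodes form independent Poisson processes, one per type. The process of type $i$ has constant intensity $\rho_i$ on $[0,u_i)$.
\end{lemma}

\begin{proof}
Condition on the times and types of all online arrivals, which are independent of the offline nodes. The description is correct at time $0$. We check that it is preserved.

Suppose that time $s$ passes with no online arrival, and let $q=e^{-\mu_is}$. Each available type-$i$ node stays with probability $q$, independently of everything else, and its seniority moves from $v$ to $1-q(1-v)$. Thinning by $q$ and contracting by $q$ leave the intensity at $\rho_i$, now on $[1-q,\,1-q(1-u_i))$. The newcomers that are still present have waiting times of intensity $\lambda_ie^{-\mu_i\tau}d\tau=\rho_i\,dv$, so they independently fill $[0,1-q)$. The new endpoint $1-q(1-u_i)$ is the solution of the differential equation.

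At an online arrival, the match history reveals the point of largest utility if that utility is positive, and otherwise reveals that no utility is positive. The prices are strictly decreasing, so utilities have no atoms. By Fact~\ref{fact:mecke}, the remaining points form the same Poisson process restricted to utilities at most $Z$. This restriction is exactly the drop of the frontier.
\end{proof}

A frontier $u$ induces the profile
\[
W^u_i(t):=\big|\{v\in[0,u_i):\ p_i(v)\le t\}\big| .
\]
The law of the frontier is complicated, but the next lemma does not need it.

\begin{lemma}\label{lem:drift}
Algorithm~\ref{alg:prices} satisfies $\Gain(\ALG)\ge\inf_{u\in[0,1)^I}B(u)$, where
\[
B(u):=\sum_{i\in I}\lambda_i(1-u_i)\,p_i(u_i)+\sum_{j\in J}\gamma_jU_j(W^u).
\]
\end{lemma}

\begin{proof}
Consider the bounded potential $\Phi(u):=\sum_i\rho_i\int_0^{u_i}p_i(v)\,dv$. Between online arrivals it grows at rate $\sum_i\lambda_i(1-u_i)p_i(u_i)$.

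Now consider a type-$j$ arrival at frontier $u$, conditioned as in Lemma~\ref{lem:poisson}. That lemma and \eqref{eq:U} give $\E[Z]=U_j(W^u)$. A position $v<u_i$ is cut from the frontier exactly when $r_{i,j}-p_i(v)>Z$. So the expected drop of $\Phi$ is
\[
\sum_i\rho_i\int_0^{u_i}p_i(v)\,\Pr[Z<r_{i,j}-p_i(v)]\,dv .
\]
An extra type-$i$ node placed at $v$ would be matched on exactly the same event. By the Mecke formula (Fact~\ref{fact:mecke}), the display therefore also equals the expected price of the matched node, counted as $0$ if there is none. The reward is this price plus $Z$. Hence the reward plus the change in $\Phi$ has expectation $U_j(W^u)$.

The frontier is independent of future online arrivals, so summing over $[0,T]$ gives
\[
\E[\ALG[0,T]]+\E[\Phi(u(T))]=\int_0^T\E[B(u(t))]\,dt .
\]
Divide by $T$ and let $T\to\infty$.
\end{proof}

\section{Improved Guarantees Against the Offline Optimum}\label{sec:ratio}

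The quantity $\sum_j\gamma_jU_j$ appears in both Proposition~\ref{prop:offline} and Lemma~\ref{lem:drift}, and it is the only term that depends on the graph. Eliminating it leaves one condition on each price curve. We solve this condition in Section~\ref{sec:curve}. Theorem~\ref{thm:additive} then follows at once. Theorem~\ref{thm:main} needs one more step, which lowers the prices of types that the offline optimum seldom matches.

\subsection{The Price Curve}\label{sec:curve}

Let $G(w):=1-(1-\sqrt w)^2$, so that $G'(w)=w^{-1/2}-1$. The following lemma is proved in Appendix~\ref{app:curve}, where $\sigma$ is given explicitly.

\begin{lemma}\label{lem:sigma}
There is a continuous, strictly increasing $\sigma:[0,1]\to(0,1)$ such that for all $u\in[0,1)$:
\begin{enumerate}
\item[(a)] $(1-u)(1-\sigma(u))+\int_0^uG'(u-v)\,\sigma(v)\,dv=\kappa$;
\item[(b)] $\sigma(u)\le(3\kappa+u)/4$.
\end{enumerate}
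\end{lemma}

All our price curves are multiples of $1-\sigma$. Define $\omega_u(t):=|\{v\in[0,u):1-\sigma(v)\le t\}|$. This set is empty or an interval ending at $u$, so $G(\omega_u(t))=\int_0^uG'(u-v)\,\one[1-\sigma(v)\le t]\,dv$. Integrating over $t$ and using (a),
\begin{equation}\label{eq:key}
(1-u)(1-\sigma(u))+\int_0^1G(\omega_u(t))\,dt=\kappa .
\end{equation}

\subsection{Arbitrary Rewards}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Run Algorithm~\ref{alg:prices} with $p_i(v)=r_i(1-\sigma(v))$. Then $W^u_i(t)=\omega_{u_i}(t/r_i)$. Proposition~\ref{prop:offline}, applied to $W^u$, and \eqref{eq:key} give
\begin{align*}
B(u)&\ge\optoff+\sum_i\lambda_ir_i\Big[(1-u_i)(1-\sigma(u_i))-\int_0^1\big(1-G(\omega_{u_i}(t))\big)dt\Big]\\
&=\optoff-(1-\kappa)\sum_i\lambda_ir_i
\end{align*}
for every $u$. The theorem follows from Lemma~\ref{lem:drift}.
\end{proof}

\subsection{Vertex-Weighted Instances}

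Fix a vertex-weighted instance and let $N_j:=\{i:r_{i,j}>0\}$. For $w\in[0,1]^I$ define
\[
C(w):=\sum_{j\in J}\gamma_j\Big(1-\exp\Big(-\sum_{i\in N_j}\rho_iw_i\Big)\Big).
\]
Let $K=\lceil8/\eps\rceil$ and $\mathcal W:=\{(k/K)^2:k=0,\dots,K\}$. In the following LP, $m_i$ stands for the fraction of type-$i$ nodes that are matched.
\begin{align}
\max\quad&\sum_{i\in I}\lambda_ir_im_i\tag{MLP}\label{MLP}\\
\text{s.t.}\quad&\sum_{i\in H}\lambda_i\big(m_i-(1-\sqrt{w_i})^2\big)\le C(w)&&\forall H\subseteq I,\ \forall w\in\mathcal W^I,\label{eq:lpcon}\\
&0\le m_i\le1&&\forall i\in I.\notag
\end{align}

\begin{claim}\label{claim:lp}
The value of \eqref{MLP} is at least $\optoff$, and the LP can be solved in time polynomial in the input size and $K$.
\end{claim}

\begin{proof}
Fix $T$ and let $\lambda_im_iT$ be the expected number of type-$i$ nodes matched by an optimal offline matching that uses no zero-reward edge. Consider the unweighted instance induced by $H$. Its offline optimum is at least $\sum_{i\in H}\lambda_im_i$. Proposition~\ref{prop:offline} for this instance, with $W_i=w_i$ on $[0,1]$, yields \eqref{eq:lpcon}. So $m$ is feasible, with value $\E[\OPT[0,T]]/T$.

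To separate over \eqref{eq:lpcon}, we minimize $C(w)-\sum_i\lambda_i(m_i-(1-\sqrt{w_i})^2)^+$ over $\mathcal W^I$. The mixed second derivatives of $C$ are nonpositive and the other term is separable. This is therefore a submodular function on a product of chains. It can be minimized in polynomial time, and the ellipsoid method then solves the LP \cite{GLS88}.
\end{proof}

Let $m$ be an optimal solution. We extend its constraints to all of $[0,1]^I$.

\begin{claim}\label{claim:extend}
Let $g_i(x):=\max\{m_ix,\ m_i-(1-\sqrt x)^2-2/K\}$. Then $C(w)\ge\sum_i\lambda_ig_i(w_i)$ for all $w\in[0,1]^I$.
\end{claim}

\begin{proof}
We round $w$ to a random $\tilde w\in\mathcal W^I$. If the first term attains the maximum in $g_i(w_i)$, let $\tilde w_i\in\{0,1\}$ have mean $w_i$. Otherwise round $w_i$ down, which decreases $\sqrt{w_i}$ by at most $1/K$. In both cases $\E[(m_i-(1-\sqrt{\tilde w_i})^2)^+]\ge g_i(w_i)$. Since $C$ is concave and nondecreasing, $C(w)\ge\E[C(\tilde w)]$. Now apply \eqref{eq:lpcon} to $\tilde w$, with $H$ the set of positive terms.
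\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Ignore the types with $m_i=0$. For the others, run Algorithm~\ref{alg:prices} with
\[
p_i(v)=\alpha_ir_i(1-\sigma(v)),\qquad\text{where }\alpha_i:=\frac{4m_i}{1+3m_i}\in(0,1].
\]
Fix a frontier $u$. Because the instance is vertex-weighted and $g_i(0)=0$, Claim~\ref{claim:extend} gives
\[
\sum_j\gamma_jU_j(W^u)=\int_0^\infty C\big((W^u_i(r_i-z))_{i}\big)\,dz\ \ge\ \sum_i\lambda_i\int_0^{r_i}g_i(W^u_i(t))\,dt .
\]
For $t\ge\alpha_ir_i$ we have $W_i^u(t)=u_i$, and we use $g_i(u_i)\ge m_iu_i$. For smaller $t$ we have $W^u_i(t)=\omega_{u_i}(t/(\alpha_ir_i))$, and we use
\[
g_i(x)\ge G(x)-(1-m_i)\one[x>0]-2/K .
\]
Note that $\omega_{u_i}$ is positive on a subinterval of $[0,1]$ of length at most $\sigma(u_i)$. By \eqref{eq:key}, we obtain $B(u)\ge\sum_i\lambda_ir_iB_i$, where
\begin{align*}
B_i&:=\alpha_i\kappa-\alpha_i(1-m_i)\sigma(u_i)+(1-\alpha_i)m_iu_i-2\alpha_i/K\\
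&=\alpha_i\kappa-\alpha_i(1-m_i)\big(\sigma(u_i)-u_i/4\big)-2\alpha_i/K&&\text{as }(1-\alpha_i)m_i=\alpha_i(1-m_i)/4\\
&\ge\alpha_i\kappa\cdot\frac{1+3m_i}{4}-2\alpha_i/K&&\text{by Lemma~\ref{lem:sigma}(b)}\\
&\ge(\kappa-\eps)\,m_i&&\text{as }\alpha_i\le4m_i .
\end{align*}
Lemma~\ref{lem:drift} and Claim~\ref{claim:lp} complete the proof.
\end{proof}

\noindent\emph{Remark.} Finite precision suffices. An additive error $\xi$ in \eqref{eq:lpcon} costs at most $\xi\max_ir_i$, so polynomially many bits of $C$ are enough. The function $\sigma$ does not depend on the input, and replacing it by a piecewise-linear interpolant within uniform distance $\xi$ changes the ratio by $O(\xi)$.

\section{The Ratio $3/4$ Is Not Attainable}\label{sec:hard}

We begin with the intuition. Suppose that each offline node has a private stream of online nodes, which reaches it in time with probability $1/2$. Add just enough online nodes of very large degree to serve the other half. The offline optimum matches everyone. An online policy cannot tell which half needs help, and it matches $3/4$. To go lower, we confine most of the high-degree demand to clusters. Serving that demand makes the queue of a cluster fluctuate with twice the Poisson variance. We then add a few online nodes of small degree, which are hurt by these fluctuations.

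\paragraph{The instance.}
Let $n$ be large, and set
\[
d:=n^{1/4},\qquad\eta:=1/100,\qquad D:=d-\eta(1-e^{-1/4})+\eta^2/n .
\]
A \emph{cluster} has $L$ offline types, each with $\lambda_i=n/L$ and $\mu_i=1$. It has three kinds of online nodes.
\begin{itemize}
\item Each offline type has a \emph{private} online type of rate $1$, adjacent only to it.
\item \emph{Local} nodes arrive at rate $n/2-d$ and are adjacent to the whole cluster.
\item \emph{Probes} arrive at total rate $\eta$. Each is adjacent to each offline type of the cluster independently with probability $1/n$. (Formally, there is one online type per subset.)
\end{itemize}
The instance consists of $N$ disjoint clusters and one \emph{global} online type, of rate $ND$, adjacent to everything. Every edge has reward $1$.

\begin{lemma}\label{lem:hardoff}
For all sufficiently large $n$, and $L$ sufficiently large given $n$, we have $\optoff/N\to n$ as $N\to\infty$.
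\end{lemma}

\begin{lemma}\label{lem:hardon}
For all sufficiently large $n$ there is $\delta_n>0$ such that, for all $L$ and $N$, every online policy has $\Gain(\ALG)\le N(3n/4-\delta_n)$.
\end{lemma}

Since $\sum_i\lambda_i=Nn$, these two lemmas prove Theorem~\ref{thm:hard}. The first is proved in Appendix~\ref{app:hard}.

\begin{proof}[Proof of Lemma~\ref{lem:hardon}]
Let $q$ be the number of available nodes in a cluster, and put $z=q-n/4$. A probe finds an available neighbor with probability at most $f(q):=1-(1-1/n)^q$. So non-global matches in the cluster occur at rate at most
\[
Q:=q+n/2-d+\eta f(q).
\]
Let $S$ be the continuously differentiable convex function that equals $z^2/2$ for $|z|\le2\sqrt n$ and is linear on each side beyond. Write $\delta^+=S(z+1)-S(z)$ and $\delta^-=S(z)-S(z-1)$. Define $\xi=O(1/n)$ by $2\xi=(\frac12-\xi)\eta f'(n/4)$, and set
\[
\beta:=\frac{(\frac12-\xi)\eta e^{-1/4}}{5n^2},\qquad V(q):=(\tfrac12+\xi)q-\beta S(z).
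\]

We bound the drift of the total reward plus the sum of $V$ over clusters. A match changes this sum by $\frac12-\xi+\beta\delta^-$, which lies in $[0,\frac12-\xi+2\beta\sqrt n]$. Charge rate $D$ of the global type to each cluster. Under any policy, the drift is at most the sum over clusters of
\[
\Delta:=n(\tfrac12+\xi-\beta\delta^+)-q(\tfrac12+\xi-\beta\delta^-)+Q(\tfrac12-\xi+\beta\delta^-)+D(\tfrac12-\xi+2\beta\sqrt n).
\]
All estimates below are uniform in $q$.

We have $q+Q=n+2z+O(d)$ and $|\delta^-|\le2\sqrt n$. Also $z\delta^-\le zS'(z)+O(\sqrt n)\le2S(z)+O(\sqrt n)$. Since $d\sqrt n=o(n)$, the terms of $\Delta$ that contain $\beta$ sum to at most
\[
\beta\big(4S(z)-n(\delta^+-\delta^-)+o(n)\big).
\]
By the choice of $D$ and $\xi$, the other terms sum to
\[
\frac{3n}4+(\tfrac12-\xi)\,\eta\Big(f(q)-f'(n/4)z-(1-e^{-1/4})+\frac\eta n\Big).
\]
Now $f(n/4)=1-e^{-1/4}+e^{-1/4}/(8n)+O(n^{-2})$. Moreover $f$ is concave, and $-f''=(1+o(1))e^{-1/4}/n^2$ for $|z|\le2\sqrt n$. Hence
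\[
f(q)-f'(n/4)z\le f(n/4)-(1-o(1))\,e^{-1/4}S(z)/n^2 .
\]
As $5/8+5\eta e^{1/4}<0.7$, the other terms are at most $3n/4+\beta(0.7n-4.5S(z))$ for large $n$. Altogether,
\[
\Delta\le\frac{3n}4+\beta\Big(0.7n-\frac{S(z)}2-n(\delta^+-\delta^-)+o(n)\Big).
\]
If $|z|\le2\sqrt n-1$, then $\delta^+-\delta^-=1$ and $S(z)\ge0$. Otherwise $S(z)\ge(2-o(1))n$ and $\delta^+\ge\delta^-$. In both cases $\Delta\le3n/4-\beta n/4$.

Finally, $V$ is Lipschitz and $q$ is dominated by $\Pois(n)$, so $\E|V(q)|$ stays bounded over time. The lemma follows with $\delta_n=\beta n/4$.
\end{proof}

\section{Conclusion}

The optimal competitive ratio for unweighted and vertex-weighted stationary matching lies in $[\kappa,3/4)$. With arbitrary rewards, the optimal additive loss lies in $(1/4,1-\kappa]$. Both guarantees come from waiting-time prices, under which the queues can be described exactly.

The exact constants remain open. Our analysis guards against every frontier, whereas the frontiers of weakly related types should seldom be low together. An improvement may come from using this. Theorem~\ref{thm:hard} shows that it cannot reach the value predicted by full independence.

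\appendix

\section{Preliminaries}

Besides thinning, marking and mapping of Poisson processes, we use three standard facts; see \cite{LP17}.

\begin{fact}\label{fact:derivative}
If $X\sim\Pois(g)$ and $h$ is bounded, then $\frac{d}{dg}\E[h(X)]=\E[h(X+1)-h(X)]$.
\end{fact}

\begin{fact}[\cite{Har60}]\label{fact:harris}
If $E_1,\dots,E_k$ are increasing events in finitely many independent real random variables, then $\Pr[\bigcap_lE_l]\ge\prod_l\Pr[E_l]$.
\end{fact}

\begin{fact}[Mecke formula]\label{fact:mecke}
Let $X$ be a Poisson process with finite mean measure $\nu$. For measurable $h\ge0$,
\[
\E\Big[\sum_{x\in X}h(x,X\setminus\{x\})\Big]=\int\E[h(x,X)]\,\nu(dx).
\]
In particular, suppose that points have real scores with no atoms under $\nu$. Given the point of highest score, the other points form a Poisson process with mean measure $\nu$ restricted to lower scores. Given that no score is positive, the same holds for $X$ with $\nu$ restricted to nonpositive scores.
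\end{fact}

\section{Deferred Proofs of Section~\ref{sec:ratio}}\label{app:curve}

\begin{proof}[Proof of Lemma~\ref{lem:sigma}]
Let $b_0:=1-\kappa$ and define
\begin{equation}\label{eq:sigma}
\sigma(v):=b_0+\frac4{\sqrt\pi}\int_0^\infty\!\!\int_0^\infty e^{-t^2-2\sqrt\pi t-z^2}\cdot\frac{1-e^{-2tz\sqrt v}}t\,dz\,dt .
\end{equation}
This function is positive, continuous and strictly increasing. Let $e_n(v):=v^{n/2}/\Gamma(1+n/2)$, and for $n\ge1$ let
\[
b_n:=2(-1)^{n-1}\int_0^\infty t^{n-1}e^{-t^2-2\sqrt\pi t}\,dt .
\]
Expand $1-e^{-2tz\sqrt v}$ in \eqref{eq:sigma} and use $\Gamma(\frac{n+1}2)\Gamma(1+\frac n2)=2^{-n}\sqrt\pi\,n!$. This gives $\sigma=\sum_{n\ge0}b_ne_n$. The series converges absolutely on $[0,1)$, because $|b_n|\le\Gamma(n/2)$ for $n\ge1$.

Completing the square gives the first identity below, and integration by parts gives the other two:
\begin{equation}\label{eq:rec}
b_1=\sqrt\pi\,b_0,\qquad b_2=\sqrt\pi\,b_1-1,\qquad b_n=\sqrt\pi\,b_{n-1}+\tfrac{n-2}2\,b_{n-2}\quad(n\ge3).
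\end{equation}

\emph{Part (a).} We have
\[
\int_0^u\frac{e_n(v)}{\sqrt{u-v}}\,dv=\sqrt\pi\,e_{n+1}(u),\qquad\int_0^ue_n(v)\,dv=e_{n+2}(u),\qquad u\,e_n(u)=(1+\tfrac n2)\,e_{n+2}(u).
\]
So the left-hand side of (a) equals
\[
1-e_2+\sum_{n\ge0}b_n\big(-e_n+\sqrt\pi\,e_{n+1}+\tfrac n2\,e_{n+2}\big).
\]
By \eqref{eq:rec}, the coefficient of $e_n$ vanishes for every $n\ge1$. What remains is $1-b_0=\kappa$.

\emph{Part (b).} Let $s=\sqrt v\in[0,1]$. Use $1-e^{-x}\le x-x^2/2+x^3/6$ in \eqref{eq:sigma}. With \eqref{eq:rec} and $b_0<0.2821$, we get
\begin{align*}
\sigma(v)&\le b_0+2b_0s+(\pi b_0-1)s^2+\big(\tfrac43(\pi b_0-1)+\tfrac23b_0\big)s^3\\
&\le0.2821+0.5642s-0.1137s^2+0.0365s^3\\
&\le0.2821+0.5642s-0.077s^2 .
\end{align*}
In particular $\sigma<1$. Since $3\kappa/4>0.5384$,
\[
(3\kappa+v)/4-\sigma(v)\ge0.2563-0.5642s+0.327s^2 .
\]
This quadratic is positive, because $0.5642^2<0.319$ and $4\cdot0.2563\cdot0.327>0.335$.
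\end{proof}

\section{Deferred Proofs of Section~\ref{sec:hard}}\label{app:hard}

We first show that a cluster on its own leaves few offline nodes unmatched.

\begin{claim}\label{claim:cluster}
Let $T=n^3$. For all sufficiently large $n$, and $L$ sufficiently large given $n$, a single cluster satisfies $\E[\OPT[0,T]]\ge(n-D)T$.
\end{claim}

\begin{proof}
As $L\to\infty$, the offline nodes arriving in $[0,T]$ have distinct types with probability tending to $1$. By dominated convergence, it suffices to prove the strict inequality in the limiting market. There, every offline node has its own private stream, and each probe is adjacent to each present node independently with probability $1/n$. We run this market on the whole time line and match the online nodes of $[0,T]$. Deleting the offline nodes that arrived before time $0$ then costs at most $n$ matches in expectation.

\emph{Private nodes.} Match each offline node to the first private node that arrives during its stay, if there is one. These matches occur at rate $n/2$. Call the other offline nodes \emph{free}. They form a Poisson process of rate $n/2$ with $\mathrm{Exp}(2)$ stays.

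\emph{Probes.} A probe has $\Pois(1/4)$ free neighbors. The total stay of such a neighbor has mean $1$, so it is adjacent to another probe with probability at most $\eta/n$. Match each probe to a free neighbor that is adjacent to no other probe, if there is one. These matches occur at rate at least $\eta(1-e^{-1/4})-\eta^2/(4n)$.

\emph{Local nodes.} Let $h=n^{-4/5}$. If $k$ probes arrive during a node's stay, it is adjacent to one of them with probability $1-(1-1/n)^k\le k/n$. Generate this event as $\{\zeta\le1-(1-1/n)^k\}$, where $\zeta$ is an independent uniform mark of the node. Call a free node \emph{usable} if $\zeta>h$ and its stay is at least $2h$. A usable node is adjacent to a probe only if $k>n^{1/5}$. Since $k$ has an exponential tail, with probability $1-n^{-\omega(1)}$ this happens to no usable node present during $[0,T]$.

The usable nodes form a Poisson process of rate $\frac n2(1-h)e^{-4h}\ge n/2-d/2$. Call one \emph{short} if its stay is below $0.1$, and \emph{long} otherwise. Short nodes have rate at most $n/10$, and long nodes have rate at least $n/3$.

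Cut time into windows of length $h$. Let $x_k$ be the number of local nodes in window $k$. Let $s_k$ and $l_k$ be the numbers of short and long nodes that arrive in window $k-1$. These short nodes are present throughout window $k$. These long nodes are present throughout windows $k,\dots,k+H-1$, where $H=\lfloor0.1/h\rfloor-1$. Suppose that, for all windows $k$ and $k_1\le k_2$ that meet $[0,T]$,
\begin{equation}\label{eq:hall}
s_k\le x_k\qquad\text{and}\qquad\sum_{k=k_1}^{k_2}x_k\le\sum_{k=k_1}^{k_2}s_k+\sum_{k=k_1-H+1}^{k_2}l_k .
\end{equation}
Match the $s_k$ short nodes in window $k$. The remaining $x_k-s_k$ local nodes are adjacent to the long nodes with indices in $[k-H+1,k]$. A union of such ranges splits into disjoint intervals, so the second condition in \eqref{eq:hall} implies Hall's condition. Thus all local nodes can be matched to usable nodes.

The first condition compares independent Poisson variables with means at most $n^{1/5}/10$ and $(1-o(1))n^{1/5}/2$. It fails with probability $e^{-\Omega(n^{1/5})}$. In the second, let $t=(k_2-k_1+1)h$. The two sides $X$ and $Y$ are independent and Poisson, with $\E X=(n/2-d)t$ and $\E Y\ge(n/2-d/2)t+n/40$. For $\theta=\frac{n/2-d}{n/2-d/2}\le1-d/n$,
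\[
\Pr[X>Y]\le\E[\theta^{Y-X}]=\exp\big((1/\theta-1)\E X-(1-\theta)\E Y\big)\le e^{-d/40}.
\]
There are polynomially many conditions, so \eqref{eq:hall} holds with probability $1-n^{-\omega(1)}$. By Cauchy--Schwarz, the expected number of unmatched local nodes is $o(1)$.

The expected size of the whole matching is therefore at least
\[
T\Big(n-d+\eta(1-e^{-1/4})-\frac{\eta^2}{4n}\Big)-n-o(1)=(n-D)T+\tfrac34\eta^2n^2-n-o(1),
\]
which exceeds $(n-D)T$ for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hardoff}]
Fix $n$, $L$ and $T$ as in Claim~\ref{claim:cluster}, and run the market on the whole time line. In each cluster, cut time into blocks of length $T$ at an independent uniform offset. Take a maximum matching of the cluster's nodes that arrive in each block. In each cluster, the arrival times of the leftover offline nodes form a stationary point process of rate at most $D$. These processes are independent.

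Now cut time into windows of a small length $\tau$. A leftover node whose stay is at least $2\tau$ is present throughout the window after its arrival. Match as many of these nodes as possible to the global nodes of that window. The number of leftover nodes arriving in a window has mean at most $ND\tau$ and variance $O(N)$, and the number of global nodes is $\Pois(ND\tau)$. So the expected shortfall is $O(\sqrt N)$ per window. Nodes with stay below $2\tau$ arrive at rate at most $2\tau Nn$.

Restricting the matching to a finite horizon costs an expected number of matches that is bounded independently of the horizon. Therefore
\[
Nn\ \ge\ \optoff\ \ge\ Nn(1-2\tau)-O(\sqrt N/\tau).
\]
Let $N\to\infty$ and then $\tau\to0$.
\end{proof}

\end{document}
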